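# Nonperturbative Kubo Formula at Exceptional Points and the Breakdown of Tachyon Conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear response requires a perturbation that is small compared with the level spacing, a condition that no drive meets where non-Hermitian bands coalesce. Here we obtain the weak-drive response of such systems to all orders in the perturbation, on the time scale at which their exceptional points turn nonlinear. The result holds for any number of bands and in any dimension. It consists of the non-Hermitian Kubo formula and one further term, a sum over the bound states of a one-dimensional Schrödinger operator whose potential is the drive. While this operator binds no state, the nonlinear contributions cancel and the Kubo formula is asymptotically exact. For the Dirac model with an imaginary mass in a static field $\mathcal E$, the dc conductivity of tachyons survives until a sharp time $\propto|\mathcal E|^{-1/3}$, fixed by the first zero of the Bessel function $J_{-1/3}$. The current then passes through infinitely many kinks, and at late times it is ballistic and nonreciprocal. We also derive the dc conductivity and the optical sum rule in arbitrary dimension.

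*Introduction.*—The Kubo formula relates transport coefficients to correlations of the unperturbed system. In a gapless system, its use also requires knowing how long a weak field remains a weak perturbation. In graphene, for instance, the minimal conductivity eventually crosses over to a regime dominated by pair creation [1].

Linear response has recently been extended to postselected dynamics, first for non-Hermitian perturbations [2] and then, by Sticlet, Dóra, and Moca [3], for non-Hermitian systems. Reference [3] found a finite dc conductivity for one-dimensional tachyons, verified the optical sum rule, and asked about sum rules in higher dimensions. Later studies treated other non-Hermitian frameworks [4] and complex conjugate masses [5], again to first order in the field. However, Ref. [3] assumes a nondegenerate spectrum, whereas its dc conductivity comes from the vicinity of exceptional points (EPs). Slow ramps are known to become nonadiabatic there on a Kibble–Zurek time $\propto(\text{rate})^{-1/3}$ [6,7], and sweeps through EPs leave finite excitation densities [8–10]. To our knowledge, it has not been determined whether, or for how long, the Kubo formula describes the actual response of such a system.

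In this work we answer this question by summing all orders in the drive. Although the modes near an EP respond nonlinearly, their total deviation from the Kubo formula reduces to a bound-state sum, which vanishes until a critical time. The cancellation rests on a contour argument of the kind used for trace formulas of Schrödinger operators [11,12]. We apply the result to tachyons and obtain their current in closed form. Proofs are given in the Supplemental Material.

*General theory.*—We set $\hbar=1$ and consider independent modes labeled by $k$ in a $d$-dimensional Brillouin zone, with $\int_k=\int d^dk/(2\pi)^d$. Each mode evolves with an $N\times N$ matrix $H(k,f)$, smooth in $k$ and in a real force $f(t)$ that may have several components. This includes $H_0+Bf(t)$ with non-Hermitian $B$, as well as minimal coupling. For several filled bands, $H$ acts on the few-fermion states of momentum $k$. The response of a smooth Hermitian observable $O(k,f)$ is

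$$
\mathcal O(t)=\int_k\big[\langle O\rangle_k(t)-\langle O\rangle_k(0)\big],\qquad \langle O\rangle_k=\frac{\langle\psi|O|\psi\rangle}{\langle\psi|\psi\rangle}. \tag{1}
$$

At $t=0$ the force vanishes and each mode is in a normalized right eigenvector $\psi_0$ with eigenvalue $\varepsilon(k)$. We make two assumptions at $f=0$.

(A) The level $\varepsilon$ is simple and smooth except on a smooth closed hypersurface $\Sigma$. Near $\Sigma$ it belongs to a pair $h\pm\sqrt D$ isolated from the other levels. The function $D$ is real, with $D=0$ and $\nabla D\ne0$ on $\Sigma$. The occupied level is $\varepsilon=h+\eta$, where $\eta=-\sqrt D$ for $D>0$ and $\eta=i\sqrt{-D}$ for $D<0$.

(B) The other levels do not outgrow it: $\|e^{-i(H-\varepsilon)\tau}Q\|\le C$ for all $k$ and $\tau\ge0$. Here $Q$ projects on the levels outside the pair near $\Sigma$, and on all levels but $\varepsilon$ elsewhere.

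Every half-filled $\mathcal{PT}$-symmetric two-band model with $\nabla D\neq0$ at its degeneracies satisfies both assumptions, with the filling used in Ref. [3].

Each $q\in\Sigma$ is an EP. There the pair is spanned by orthonormal vectors obeying $(H-h)|1\rangle=0$ and $(H-h)|2\rangle=g|1\rangle$, with $g>0$. With the dual left vectors $\langle\tilde1|,\langle\tilde2|$ of the pair, we define

$$
O_{ij}=\langle i|O|j\rangle,\qquad B_{ij}=\langle\tilde i|\partial_fH|j\rangle,\qquad \oint_\Sigma=\int_\Sigma\frac{dS}{(2\pi)^d|\nabla D|}.
$$

The part of Eq. (1) linear in $f$ is the Kubo response of Ref. [3]. With $\delta O=O-\langle O\rangle_0$, it reads

$$
\mathcal O_{\rm Kubo}(t)=\chi_0\cdot f(t)+\int_0^tK(t-s)\cdot\dot f(s)\,ds, \tag{2}
$$

$$
\chi_0=\int_k\partial_f\langle O\rangle_0,\qquad K(\tau)=-2\,{\rm Re}\int_k\langle\psi_0|\delta O\,e^{-i(H-\varepsilon)\tau}|\partial_f\psi_0\rangle .
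$$

To go beyond it, we take weak drives of arbitrary shape on the Kibble–Zurek scale,

$$
f(t)=\lambda^2\alpha(\lambda t),\qquad \alpha\in C^2[0,T],\quad\alpha(0)=0,\quad\lambda\to0. \tag{3}
$$

A static field $\mathcal E$ corresponds to $\lambda\propto|\mathcal E|^{1/3}$, so $\lambda^3$ is the order of the Ohmic current.

To each EP we attach a Schrödinger equation in which time plays the role of position:

$$
-\ddot y-v(s)\,y=Ey,\qquad v(s)=gB_{21}\cdot f(s). \tag{4}
$$

For $s\le0$ we set $v=0$ and $y=e^{\kappa s}$, where $E=-\kappa^2$ and ${\rm Re}\,\kappa\ge0$. Real energies are approached from ${\rm Im}\,E<0$. The function $v$ is the first-order change of $D$, so it is real for an electric field and for any other drive that keeps $D$ real.

Our main result is

$$
\boxed{\ \mathcal O(t)=\mathcal O_{\rm Kubo}(t)+\oint_\Sigma W(q,t)+o(\lambda^3).\ } \tag{5}
$$

For real $v$, let $E_n(t)<0$ and $\varphi_n$ be the eigenvalues and normalized real bound states of Eq. (4) on $(-\infty,t)$, with a hard wall at $s=t$. Then Eq. (5) holds uniformly for $\lambda t\in[0,T]$, with

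$$
W=\pi\sum_nr_n\left[2\,{\rm Re}\,O_{12}+\frac{2\Gamma_n{\rm Re}\,O_{12}+r_n(O_{22}-O_{11})}{\sqrt{\Gamma_n^2+r_n^2}}\right], \tag{6}
$$

$$
r_n=\frac{\dot\varphi_n(t)^2}{g}=-\frac{\dot E_n}{g},\qquad \Gamma_n=\frac12\int_0^t{\rm Re}(B_{11}-B_{22})\cdot\dot f\,\varphi_n^2\,ds .
$$

For complex $v$, suppose that $y(t)\ne0$ for all real $E$ and all $q$. Then Eq. (5) holds at fixed $\lambda t$, with

$$
W=\frac{4\pi}{g}\,{\rm Re}\Big[O_{12}\sum_{{\rm Im}E_n<0}{\rm Res}_{E_n}M\Big], \tag{7}
$$

where the sum runs over the poles of the Weyl function $M(E)=\dot y(t)/y(t)$.

Without bound states $W=0$, and the Kubo formula is exact to order $\lambda^3$. For real $v$, this lasts until the $\kappa=0$ solution of Eq. (4) first vanishes at some $q$. For any perturbation, Hermitian or not, a sufficient condition is the Bargmann-type [13] inequality

$$
\max_{q\in\Sigma}\int_0^t(t-s)\,|v(s)|\,ds<1. \tag{8}
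$$

The Kubo term also has a closed form on this scale. At fixed $\lambda t>0$ it equals $\chi_0\cdot f+K_{\rm dc}\cdot\dot f+o(\lambda^3)$, with

$$
K_{\rm dc}=\frac\pi2\oint_\Sigma{\rm Re}(O_{12}B_{21})-2\,{\rm Im\,P}\!\!\int_k\langle\psi_0|\delta O\,(H-\varepsilon)^{-1}|\partial_f\psi_0\rangle . \tag{9}
$$

The inverse is taken modulo $\psi_0$, and the principal value excludes $|D|<\delta\to0$. This statement assumes $\dot f(0)=0$, unless there are two bands and $\nabla D\ne0$ almost everywhere.

For an electric field, $H=H(k+f)$ with $\dot f=-e\mathcal E$, and $\chi_0=0$. If the velocity $O=\partial_aH$ is Hermitian, the conductivity is $\sigma=e^2K$. Its Fourier transform obeys, in the Abel sense,

$$
\int_0^\infty{\rm Re}\,\sigma_{ab}(\omega)\,d\omega=\frac{\pi e^2}{2}\int_k\langle\partial_a\partial_bH\rangle_0 . \tag{10}
$$

The optical sum rule therefore survives exceptional surfaces in any dimension.

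*Non-Hermitian Dirac Hamiltonian.*—We now consider the model of Refs. [3,14], with the effective speed of light set to one:

$$
H=p\,\sigma_x+\Delta\sigma_y-im\sigma_z,\qquad D=p^2-\mu^2,\quad \mu=\sqrt{m^2-\Delta^2}. \tag{11}
$$

In the tachyon phase $|\Delta|<m$ it has EPs at $p=\pm\mu$. For $O=B=\sigma_x$, Eq. (9) reproduces the value $\sigma_{\rm dc}=e^2\mu/4m^2$ of Ref. [3].

The fraction in Eq. (6) vanishes for this model. The current in an arbitrary field of the form (3) is therefore

$$
j(t)=\sigma_{\rm dc}\,\mathcal E(t)-\frac{e}{4m^2}\frac{d}{dt}\Big[\sum_n|E_n^+|-\sum_n|E_n^-|\Big]+o(\lambda^3), \tag{12}
$$

where $E_n^\pm$ are the bound-state energies for $v=\pm2\mu f$. The charge transported in excess of Ohm's law thus measures a difference of total binding energies.

*Nonlinear conductivity.*—For a static field switched on at $t=0$, one EP sees a repulsive potential and the other a triangular well. At fixed $x=(2\mu e|\mathcal E|)^{1/3}t>0$,

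$$
\lim_{\mathcal E\to0}\frac{j}{\sigma_{\rm dc}\mathcal E}=\mathcal F(x)=1+2\sum_n\frac{2\kappa_ny_n'(x)^2}{1+2\kappa_ny_n'(x)^2}. \tag{13}
$$

Here $\kappa_n>0$ are the roots of $y(x)=0$, and $y_n$ is the corresponding solution

$$
y(s)=\pi[{\rm Bi}'(\kappa^2)+\kappa{\rm Bi}(\kappa^2)]{\rm Ai}(\kappa^2-s)-\pi[{\rm Ai}'(\kappa^2)+\kappa{\rm Ai}(\kappa^2)]{\rm Bi}(\kappa^2-s).
$$

The $n$th root appears at $x_n=(3z_n/2)^{2/3}$, where $z_n$ is the $n$th positive zero of $J_{-1/3}$ and $z_1\approx1.866$. Thus $\mathcal F$ equals one identically up to $x_1\approx1.99$. Restoring units, Ohm's law with the Kubo conductivity holds until

$$
t_1=x_1\left[\frac{\hbar^2}{2e|\mathcal E|c\sqrt{m^2c^4-\Delta^2}}\right]^{1/3}. \tag{14}
$$

At $x_1$, and at every later $x_n$, the slope of $\mathcal F$ jumps upward. For large $x$, $\mathcal F\simeq4x^{3/2}/3\pi$. The finite dc conductivity is therefore a transient with a sharply defined end.

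At still longer times, the limit $\mathcal E\to0$ at fixed $e|\mathcal E|t$ gives

$$
j\to e\,{\rm sgn}\,\mathcal E\int_\mu^{\mu+e|\mathcal E|t}\frac{dp}{2\pi}\left[\frac{p\sqrt{p^2-\mu^2}-\tilde\Delta m}{p^2+\Delta^2}+\frac{\tilde\Delta}{m}\right], \tag{15}
$$

with $\tilde\Delta=\Delta\,{\rm sgn}\,\mathcal E$. This regime is governed by the amplification known from Landau–Zener sweeps through EPs [8,9]. For $e|\mathcal E|t\gg m$ it yields $j\simeq(e^2\mathcal Et/2\pi)(1+\tilde\Delta/m)$, a ballistic current whose weight depends on the direction of the field.

Replacing $\Delta$ by a second momentum gives a two-dimensional Dirac cone with an exceptional ring. With a smooth ultraviolet cutoff on the current, Eq. (9) gives $\sigma_{\rm dc}=e^2/16\hbar$ for every $m>0$. The scaling function becomes

$$
\frac2\pi\int_{-\pi/2}^{\pi/2}\cos^2\!\phi\;\mathcal F(x\cos^{1/3}\!\phi)\,d\phi,\qquad x=(2me|\mathcal E|)^{1/3}t,
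$$

so Ohm's law again holds up to $x_1$.

*Connection to experiments.*—Single-photon interferometry has realized ramps of two-level non-Hermitian Hamiltonians through EPs [7], and trapped ions have been proposed for Eq. (11) [14]. Because the modes are independent, each can be driven and postselected separately, and the current assembled afterwards. Data taken at different weak fields should collapse onto Eq. (13), which has no adjustable parameter. The kinks refer to a continuum of modes, so the momentum grid must be refined as the field is lowered.

*Conclusions.*—We have extended the non-Hermitian Kubo formula to all orders in a weak drive and to spectra containing EPs. The entire leading correction is a bound-state sum. It explains why linear response works for tachyons and determines exactly when it fails. Higher-order EPs, interactions between different momenta, and complex drives with zeros of $y(t)$ at real energy are not covered here.

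---

# Supplemental Material

## I. Nonlinear response theory

All constants are independent of $k$, $\lambda$, and $t\le T/\lambda$. Smooth bases are chosen on finitely many charts. We split the modes at $|D|=\Lambda^2\lambda^2$ and take $\lambda\to0$ before $\Lambda\to\infty$.

*Local basis.*—Near $\Sigma$ we use coordinates $(q,D)$, with $D$ taken at $f=0$, so that $d^dk=[1+O(D)]\,dS\,dD/|\nabla D|$. On $\Sigma$ the traceless part of the pair block is nonzero, since $D$ is quadratic in its entries and $\nabla D\neq0$. Hence $g>0$.

Let $\Pi(k,f)$ be the spectral projector of the pair. Put $b_2=\Pi|2\rangle$ and $b_1=(H-h)b_2/g$, with $|2\rangle$ and $g$ taken at $q$, and complete these with a basis of the range of $1-\Pi$. Since $(H-h)^2\Pi=D\Pi$,

$$
H-h=\begin{pmatrix}0&g\\ D/g&0\end{pmatrix}\oplus H'. \tag{S1}
$$

On $\Sigma$ at $f=0$ we have $b_j=|j\rangle$ and $\langle\tilde2|(H-h)=0$. Differentiating $2h={\rm tr}(H\Pi)$, $2D={\rm tr}[(H-h)^2\Pi]$, and the definition of $b_1$ gives there

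$$
\partial_fh=\tfrac12(B_{11}+B_{22}),\quad\partial_fD=gB_{21},\quad g\langle\tilde2|\partial_fb_1\rangle=\tfrac12(B_{22}-B_{11}). \tag{S2}
$$

*Modes away from the EPs.*—Let $\rho=|D(k,0)|^{1/2}$ near $\Sigma$ and $\rho=1$ elsewhere. We show that, for $\rho\ge\Lambda_0\lambda$ with $\Lambda_0$ large,

$$
\big|\langle O\rangle_k(t)-\text{its expansion to first order in }f\big|\le C\lambda^4/\rho^3. \tag{S3}
$$

The drive changes $D$ by $O(\lambda^2)$, so $\eta$ continues smoothly in $f$, with $\partial_f^n\eta=O(\rho^{1-2n})$. Replace $b_1$ by the instantaneous eigenvector $u=b_1+(\eta/g)b_2$. In the new basis,

$$
H-\varepsilon=\begin{pmatrix}0&a\\0&L\end{pmatrix},\qquad L=(-2\eta)\oplus(H'-\eta),
$$

with $a$ a bounded row vector. Far from $\Sigma$ the same triangular form holds, with $L$ the block of the other levels. By (A) and (B), $L_0=L|_{f=0}$ obeys $\|e^{-iL_0\tau}\|\le C$ and $\|L_0^{-1}\|\le C/\rho$.

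Writing $\psi\propto(1,\xi)$ in this moving basis, we have $\xi(0)=0$ and

$$
\dot\xi=-iL\xi+i(a\xi)\xi-\dot f\cdot\beta+O(\lambda^3/\rho)(|\xi|+|\xi|^2). \tag{S4}
$$

Here $\beta$ collects the components of $\partial_fu$ along the other basis vectors. Both $\beta$ and $\partial_fL$ are $O(\rho^{-1})$, and $\partial_f\beta=O(\rho^{-3})$. The first-order solution is

$$
\xi_1(t)=-\int_0^te^{-iL_0(t-s)}\dot f(s)\cdot\beta|_{f=0}\,ds .
$$

One integration by parts, with $\dot f=O(\lambda^3)$ and $\ddot f=O(\lambda^4)$, gives $|\xi_1|\le C\lambda^3/\rho^2$.

As long as $|\xi-\xi_1|\le\lambda^3/\rho^2$, Eq. (S4) implies

$$
(\partial_t+iL_0)(\xi-\xi_1)=O(\lambda^5/\rho^3+\lambda^6/\rho^4)=O(\lambda^5/\rho^3).
$$

Integration up to $T/\lambda$ yields $|\xi-\xi_1|\le C\lambda^4/\rho^3\le(C/\Lambda_0)\lambda^3/\rho^2$. For $\Lambda_0>C$, the assumed bound therefore persists on the whole interval.

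Finally, $\langle O\rangle_k$ is a smooth function of $(f,\eta,\xi)$ with bounded derivatives. The Taylor remainder of $\eta$ is $O(\lambda^4/\rho^3)$, and products of first-order terms are $O(\lambda^4/\rho^2)$. This proves Eq. (S3), and inserting $\xi_1$ gives Eq. (2). Integrating Eq. (S3), the modes with $\rho\ge\Lambda\lambda$ contribute $O(\lambda^3/\Lambda)$ to $\mathcal O-\mathcal O_{\rm Kubo}$.

*The Weyl function at large energy.*—From here until the end of the proof of Eq. (5), time is measured in units of $1/\lambda$. Thus $x=\lambda t$ and $v=gB_{21}\cdot\alpha$. The logarithmic derivative obeys $M'=\kappa^2-v-M^2$. Setting $M=\sqrt{\kappa^2-v}+\xi$ gives an equation of the form (S4), with $iL=2\sqrt{\kappa^2-v}$, $\rho=|\kappa|$, $\lambda=1$, and no last term. The same estimate then shows that, for ${\rm Re}\,\kappa\ge0$ and $|\kappa|\ge\Lambda_0$, the solution $y$ has no zero and

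$$
G\equiv M-\kappa-M_1=O(|\kappa|^{-3}),\qquad M_1=-\int_0^xe^{-2\kappa(x-s)}v(s)\,ds. \tag{S5}
$$

*Modes near the EPs.*—Put $D(k,0)=\lambda^2E$ with $|E|\le\Lambda^2$. Then $\eta=i\lambda\kappa$, with $\kappa\in[0,\Lambda]$ for $E\le0$ and $\kappa\in i[0,\Lambda]$ for $E\ge0$. Up to a scalar factor, write $\psi=yb_1+\lambda\zeta b_2+\nu$, where $\nu$ lies in the range of $1-\Pi$. Initially $y=1$, $\zeta=i\kappa/g$, and $\nu=0$.

With $\vartheta=\tfrac12(B_{11}-B_{22})\cdot\alpha'$, Eqs. (S1) and (S2) give

$$
\begin{aligned}
iy'&=g\zeta+O(\lambda^2),\\
ig\zeta'&=(E+v+i\lambda\vartheta)\,y+O(\lambda^2)+O(\lambda)\nu,\\
i\nu'&=\lambda^{-1}H'\nu+O(\lambda^2),
\end{aligned} \tag{S6}
$$

where the $O(\lambda^2)$ terms are linear in $(y,\zeta,\nu)$. By (B), the propagator of $H'/\lambda$ is bounded by $Ce^{\Lambda T}$. Grönwall's inequality gives $y,\zeta=O(1)$ and $\nu=O(\lambda^2)$, and dropping $\nu$ changes $(y,\zeta)$ by $O(\lambda^3)$.

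The remaining $2\times2$ system and its solutions are smooth in $(q,\kappa,\lambda)$ down to $\lambda=0$. There $y=y_0$ solves Eq. (4) and $\zeta=iy_0'/g$. The vector $(y,\zeta)$ stays bounded away from zero, so $\|\psi\|\ge(|y|+\lambda)/C$. Since $b_j=|j\rangle+O(\lambda^2)$,

$$
\langle O\rangle_k=O_{11}+\lambda\Phi+O\!\left(\frac{\lambda^2}{|y|+\lambda}\right),\qquad
\Phi=\frac{2{\rm Re}(O_{12}\bar y\zeta)+\lambda(O_{22}-O_{11})|\zeta|^2}{|y|^2+\lambda^2|\zeta|^2}. \tag{S7}
$$

Wherever $y_0(x)\neq0$, we have $\Phi\to(2/g){\rm Re}(iO_{12}M)$.

The expansion to first order in $\alpha$ is regular, because $y=e^{\kappa s}$ at $\alpha=0$. It equals $O_{11}+(2\lambda/g){\rm Re}[iO_{12}(\kappa+M_1)]+O(\lambda^2)$. These modes therefore contribute to $\mathcal O-\mathcal O_{\rm Kubo}$ the amount

$$
\lambda^3\oint_\Sigma\int_{-\Lambda^2}^{\Lambda^2}dE\,\Big\{\Phi-\frac2g{\rm Re}[iO_{12}(\kappa+M_1)]\Big\}+o(\lambda^3). \tag{S8}
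$$

The remainder in Eq. (S7) is negligible because $\int dE\,\lambda/(|y|+\lambda)\to0$ uniformly. For complex $v$ this holds since $y_0(x)$ has no zeros by hypothesis. For real $v$ it follows from the bounds on $y_0$ proved below.

*Complex drives.*—If $y_0(x)\ne0$ for all real $E$ and all $q$, the braces in Eq. (S8) converge uniformly to $(2/g){\rm Re}(iO_{12}G)$. The function $G$ is meromorphic in ${\rm Im}\,E<0$, with the same poles as $M$. Close the contour with the lower semicircle $|E|=\Lambda^2$, which contributes $O(1/\Lambda)$ by Eq. (S5). Then $\int G\,dE=-2\pi i\sum{\rm Res}\,M+O(1/\Lambda)$, which proves Eq. (7).

*Real drives.*—For $E>0$, write $y_0=y_c+\kappa y_s$, where $y_c,y_s$ are real solutions with unit Wronskian and $\kappa$ is imaginary. Then $|y_0|\ge|\kappa|/C$, and hence $|\Phi|\le C/|\kappa|$. As $dE=2|\kappa|\,d|\kappa|$, dominated convergence applies, uniformly in $q$ and $x$.

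For $E\le0$, the solution $y_0$ is real and $(y_0\partial_\kappa y_0'-y_0'\partial_\kappa y_0)'=2\kappa y_0^2$. At a zero of $y_0(x)$ this integrates to

$$
-y_0'(x)\,\partial_\kappa y_0(x)=1+2\kappa\int_0^xy_0^2\,ds. \tag{S9}
$$

Thus all zeros in $\kappa\geq0$ are simple, including one at threshold. A zero $\kappa_n>0$ is a bound state. By Eq. (S9), $M$ has there the residue

$$
R_n=\frac{2\kappa_ny_0'(x)^2}{1+2\kappa_n\int_0^xy_0^2\,ds}=\varphi_n'(x)^2=-\frac{dE_n}{dx}=gr_n. \tag{S10}
$$

Near a zero we have $\zeta\ne0$, and $y/\zeta=-ig/M$ is imaginary at $\lambda=0$. We may therefore write $y/\zeta=\lambda\gamma-iX$ with smooth real $\gamma$ and $X$. Then

$$
\Phi=\frac{-2X\,{\rm Im}\,O_{12}+\lambda(2\gamma\,{\rm Re}\,O_{12}+O_{22}-O_{11})}{X^2+\lambda^2(1+\gamma^2)}. \tag{S11}
$$

By Eq. (S9), $X$ is a regular coordinate in place of $\kappa$. Continue the solutions slightly to $\kappa<0$ and localize with a smooth cutoff. The measure $2\max(\kappa,0)\,d\kappa$ becomes $w(X)\,dX$, with $w$ Lipschitz uniformly in $\lambda$ and locally uniformly in $(q,x)$. This remains true when the zero crosses threshold. At $\lambda=0$ we have $w(0)=r_n$ if $\kappa_n>0$, and $w(0)=0$ otherwise.

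Replacing $\gamma$ by its value at $X=0$ changes $\int w\Phi\,dX$ by $O(\lambda\ln\lambda^{-1})$. The odd part of Eq. (S11) then tends to a principal value, since $[w(X)-w(-X)]/X$ is bounded. The even part is a Lorentzian, whose integral tends to

$$
\pi r_n\,\frac{2\gamma\,{\rm Re}\,O_{12}+O_{22}-O_{11}}{\sqrt{1+\gamma^2}}. \tag{S12}
$$

Compactness makes both limits uniform in $(q,x)$.

To find $\gamma$, note that Eq. (S6) gives $[{\rm Re}(g\bar y\zeta)]'=\lambda|y|^2\,{\rm Re}\,\vartheta+O(\lambda^2)$, with zero initial value. At the zero, therefore,

$$
\gamma=\frac{g\int_0^xy_0^2\,{\rm Re}\,\vartheta\,ds}{y_0'(x)^2}=\frac{\Gamma_n}{r_n}.
$$

Equation (S12) is thus the fraction in Eq. (6).

What remains of Eq. (S8) is $(2/g){\rm Re}[iO_{12}\,{\rm P}\!\int G\,dE]$. Now $G$ has no poles in ${\rm Im}\,E<0$, since they would be nonreal eigenvalues of a self-adjoint operator. At $E=0$ it is at most $O(|E|^{-1/2})$. Passing below the poles $E_n$ and closing the contour as before gives

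$$
{\rm P}\!\!\int_{-\Lambda^2}^{\Lambda^2}G\,dE=-i\pi\sum_nR_n+O(1/\Lambda). \tag{S13}
$$

This supplies the first term of Eq. (6). Returning to the original time unit multiplies $r_n$ and $\Gamma_n$ by $\lambda^3$. Letting $\Lambda\to\infty$ completes the proof of Eqs. (5)–(7).

*Absence of bound states.*—For real $v$, Sturm's oscillation theorem equates the number of bound states with the number of zeros in $(0,t)$ of the $\kappa=0$ solution. For general $v$, a solution with $y(t)=0$ and ${\rm Re}\,\kappa\ge0$ obeys

$$
y(s)=\int_0^t\frac{e^{-\kappa|s-s'|}-e^{-\kappa(2t-s-s')}}{2\kappa}\,v(s')\,y(s')\,ds'.
$$

The kernel is bounded in modulus by $t-s'$. Under Eq. (8) this forces $y\equiv0$ on $[0,t]$, contradicting $y(0)=1$. Equation (7) then applies with an empty sum.

*The dc limit and the sum rule.*—Let $I(\tau)=\int_0^\tau K$, and let $\ell$ be the row vector representing $\langle u|\delta O/\|u\|^2$ on the basis vectors other than $u$. At $f=0$,

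$$
I(\tau)=2\,{\rm Im}\int_k\ell\,(e^{-iL\tau}-1)L^{-1}\beta .
$$

Near $\Sigma$, the $b_2$ components are $\ell=O_{12}+O(\rho)$ and $\beta=B_{21}/2\eta+O(1)$, and the other components are bounded. The integrand is therefore

$$
-\,O_{12}B_{21}\,\frac{e^{2i\eta\tau}-1}{4D}+O(\rho^{-1}).
$$

In the first term, deform the interval $|D|<\delta$ into the lower semicircle, on which ${\rm Im}\,\eta\geq0$. The integral $\int dD\,(e^{2i\eta\tau}-1)/D$ is then seen to be bounded and to tend to $-i\pi$. This gives the first term of Eq. (9).

The rest is dominated by the integrable function $C/\rho$, and its constant part gives the principal value in Eq. (9). Its $\tau$-dependent part has zero time average for each $k\notin\Sigma$, since $L$ is invertible. Hence $I$ is bounded and tends to $K_{\rm dc}$ in the mean. The identity

$$
\int_0^tK(t-s)\cdot\dot f(s)\,ds=I(t)\cdot\dot f(0)+\int_0^tI(t-s)\cdot\ddot f(s)\,ds
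$$

now proves the claim for $\dot f(0)=0$. For two bands with $\nabla D\ne0$ almost everywhere, the Riemann–Lebesgue lemma gives $I(\tau)\to K_{\rm dc}$ without averaging, so $\dot f(0)$ may be arbitrary.

For minimal coupling, $\chi_0=\int_k\nabla_k\langle O\rangle_0=0$, because $\langle O\rangle_0$ is periodic, is continuous across $\Sigma$, and has an integrable gradient. Consequently $K(0)=\int_k\langle\partial_fO\rangle_0$. As $K$ is bounded and continuous, its Fourier transform satisfies

$$
\int_0^\infty e^{-\delta\omega}\,{\rm Re}\,K(\omega)\,d\omega=\int_0^\infty\frac{\delta\,K(\tau)}{\delta^2+\tau^2}\,d\tau\to\frac\pi2K(\tau=0)
$$

as $\delta\to0$. This is Eq. (10).

## II. The tachyon model and the nonlinear conductivity

*Continuum limit.*—The estimates of Sec. I are local in momentum, so only $|p|\to\infty$ needs attention. There the basis of normalized eigenvectors is uniformly well conditioned, with first and second $p$ derivatives $O(p^{-2})$. Moreover $|L|\sim2|p|$ and $\partial_pL=O(1)$. Repeating the proof of Eq. (S3) in this basis gives the integrable error $O(\lambda^4/p^2)$.

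As usual for a Dirac sea, we measure each mode relative to the equilibrium value at the shifted momentum. This removes the gauge-dependent cutoff term $\chi_0f=-f/\pi$ and defines

$$
j=-e\int\frac{dp}{2\pi}\big[\langle\sigma_x\rangle_p(t)-\langle\sigma_x\rangle_0(p+f)\big].
$$

*A conservation law.*—The matrix

$$
(\Delta+m\sigma_x)H=mp+\Delta p\,\sigma_x-\mu^2\sigma_y
$$

is Hermitian for every $p$. Hence $\langle\psi|\Delta+m\sigma_x|\psi\rangle$ is conserved in any field. It vanishes on eigenvectors with imaginary eigenvalue, so modes starting at $|p|<\mu$ keep $\langle\sigma_x\rangle=-\Delta/m$ exactly. This extends to all orders the vanishing of their linear response found in Ref. [3].

*Arbitrary fields.*—At $p=\pm\mu$, the vectors $(p,\Delta,0)/m$, $(0,0,-1)$, and $(-\Delta,p,0)/m$ form a right-handed orthonormal frame. With Pauli matrices $\sigma_{1,2,3}$ along these axes, $H=m(\sigma_1+i\sigma_2)$ and $\sigma_x=(p\sigma_1-\Delta\sigma_3)/m$. Therefore

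$$
g=2m,\qquad O_{12}=B_{21}=p/m,\qquad O_{22}-O_{11}=B_{22}-B_{11}=2\Delta/m .
$$

The first term of Eq. (9) equals $\mu/4m^2$. The integrand of the second term is real for every $p$, so that term vanishes:

- For $D>0$, $\mathcal{PT}$ symmetry makes $H$, $\sigma_x$, and $\psi_0$ real in a common orthonormal basis.
- For $D<0$, the vanishing response makes $\langle\psi_0|\delta O|\partial_p\psi_0\rangle$ imaginary, and $\eta$ is imaginary too.

Next, integrating $\partial_s[\dot\varphi_n^2+(E_n+v)\varphi_n^2]=\dot v\varphi_n^2$ gives

$$
\int_0^t\dot v\,\varphi_n^2\,ds=\dot\varphi_n(t)^2 . \tag{S14}
$$

With $v=2pf$, this yields $\Gamma_n/r_n=-\Delta/p$, and the fraction in Eq. (6) vanishes. Each EP contributes $\pm\sum_nR_n/4m^2$ to $\mathcal O$, which proves Eq. (12).

For the exceptional ring, each row of fixed transverse momentum is a copy of Eq. (11), with $O_{12}=B_{21}=\cos\phi$ and $|\nabla D|=2m$ on the ring. The second term of Eq. (9) vanishes as above, and the first gives $1/16$. Integrating Eq. (6) over $\phi$ gives the scaling function quoted in the main text.

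*Static field.*—Only the EP with $v=2\mu e|\mathcal E|s$ binds states. In the time unit $(2\mu e|\mathcal E|)^{-1/3}$, Eq. (4) becomes $y''=(\kappa^2-s)y$, with $y(0)=1$ and $y'(0)=\kappa$. Its solution is the Airy combination in the main text. Equation (S14) gives $\int_0^xy_n^2\,ds=y_n'(x)^2$, and Eqs. (12) and (S10) then give Eq. (13), that is, $\mathcal F=1+2\sum_nR_n$.

At $\kappa=0$ we have $y\propto\sqrt s\,J_{-1/3}(2s^{3/2}/3)$, which fixes the thresholds $x_n$. By Eq. (S9), $\kappa_n\simeq y'(x_n)^2(x-x_n)$ just above threshold. The slope of $\mathcal F$ therefore jumps by $4y'(x_n)^4>0$.

For large $x$ and fixed $\kappa_*\ge0$, the number of states with $\kappa_n>\kappa_*$ is $(2/3\pi)(x-\kappa_*^2)^{3/2}+O(1)$. This follows from Sturm's theorem and interlacing with the zeros of ${\rm Ai}$. Every bound state has $\kappa_n^2<x$ and $y_n\ge1$ on $[0,\kappa_n^2]$, so $y_n'(x)^2\ge\kappa_n^2$ and

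$$
1-\frac1{1+2\kappa_n^3}\le R_n<1 .
$$

Taking $x\to\infty$ and then $\kappa_*\to\infty$ gives $\mathcal F\simeq4x^{3/2}/3\pi$.

*Ballistic regime.*—Let $F=-e\mathcal E>0$ tend to zero at fixed $Ft$. We use the adiabatic theorem for the least dissipative level [15]. It states that if an eigenvalue stays simple and has maximal imaginary part along a compact path, its eigenvector is followed up to $O(F)$, with norm comparable to $\exp\int{\rm Im}\,\varepsilon\,dt$.

Modes whose path avoids $[-\mu,\mu]$ thus contribute nothing in the limit. At large $|p|$ their contribution is bounded by $C/p^2$, since the time integral of the interband coupling is $O(p^{-2})$. Modes starting inside $(-\mu,\mu)$ keep $\langle\sigma_x\rangle=-\Delta/m$.

Consider finally a mode that starts at $p<-\mu$ and enters this interval. Its propagator $U$ has unit determinant, so $\|U^{-1}\|=\|U\|$, and the same holds for each piece of the path. The pieces behave as follows:

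- A piece within distance $\delta$ of an EP has norm at most $e^{C\delta/F}$.
- The other pieces with real spectrum have bounded norm, by the adiabatic theorem applied to both levels.
- The remaining piece with imaginary spectrum has norm at least $e^{C_0/F}$ for small $F$, with $C_0>0$ independent of small $\delta$.

Choosing $\delta$ small shows that $\|U\|\to\infty$.

In a fixed basis where $\Delta+m\sigma_x$ becomes ${\rm diag}(1,-1)$, the matrix $U$ belongs to $SU(1,1)$. The initial state has a real, nondegenerate eigenvalue, so its conserved indefinite norm is nonzero and its components obey $|\psi_1|\ne|\psi_2|$. Then $\|U\psi\|\ge|U_{11}|\,\big||\psi_1|-|\psi_2|\big|\to\infty$. The conservation law now forces $\langle\sigma_x\rangle\to-\Delta/m$.

This limit differs from the equilibrium value only for final momenta in $(\mu,\mu+Ft)$, where

$$
\langle\sigma_x\rangle_0=-\frac{p\sqrt{p^2-\mu^2}+\Delta m}{p^2+\Delta^2}.
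$$

Dominated convergence gives Eq. (15) for $\mathcal E<0$. Conjugation by $\sigma_z$ reverses $p$, $\Delta$, and the current, and gives the result for $\mathcal E>0$.
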